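\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\U{\mathcal U}
\newcommand\eps{\varepsilon}
\newcommand\Cliff{\operatorname{Cliff}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Gr{\operatorname{Gr}}

\begin{document}
\title{A Hodge index inequality for the Clifford index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp bound for the genus $g$ of a curve whose Clifford index is computed by a $g^r_d$ with $r\ge3$ and $d\le g-1$. Unless the curve is hyperelliptic or bielliptic, $g\le d^2/(4r-4)+1$. This is the Hodge index inequality that the curve would satisfy if it lay on a K3 surface in $\PP^r$.

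We also determine which genera occur. The answer is complete for $d<8r-8$ and for $r$ of the $2r-2$ residue classes of $d$ modulo $2r-2$. For each other $d$ it leaves at most $r-2$ values of $g$ undecided.

The bound is proved without producing a surface. Instead we realise second differences of the Hilbert function as ranks of vector bundles on a Grassmannian, and calculate their top degree Chern classes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g$, and $L$ a line bundle on it of degree $d$ with $h^0(L)=r+1$. Put $\Cliff(L)=d-2r$. We say that $L$ \emph{contributes} if $h^0(L),h^1(L)\ge2$. For $g\ge4$ the Clifford index $c=\Cliff(C)$ is the least value of $\Cliff(L)$ among contributing line bundles, and those which attain it are said to \emph{compute} it. By Serre duality we may restrict to $d\le g-1$, and Brill--Noether theory gives $g\ge2c+1$. So when $L$ computes the Clifford index we may assume that
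\begin{equation}\label{range}
g\ \ge\ \max(d+1,\ 2d-4r+1).
\end{equation}
Which triples $(g,r,d)$ arise in this way? In particular, how large can $g$ be?

For pencils there is no upper bound, and for nets the extreme birational examples are the smooth plane curves. The case $r\ge3$ was studied by Eisenbud, Lange, Martens and Schreyer \cite{ELMS}, by Keem, Kim and Martens \cite{KKM}, and by Coppens and Martens \cite{CM1,CM2}. Suppose that $C$ is neither hyperelliptic nor bielliptic. Then $|L|$ is birational \cite{KKM}, and by \cite[Theorem C and Corollary 3.2.5]{CM1},
\begin{equation}\label{CM}
d\ge4r-4,\qquad\text{and}\qquad g\le2c+5\ \text{ if }\ d<6r-6.
\end{equation}
Examples in this low range are constructed in \cite{ELMS,CM2}.

For $d\ge6r-6$ no sharp bound seems to have been known. Castelnuovo's bound has leading term $d^2/(2r-2)$. Its refinements \cite{Ha,CCD} work by placing the curve on a surface of small degree, and reach the range we need only when $d$ is large compared with $r$. We show that the right bound is about half of Castelnuovo's, in every degree.

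For our first result $L$ need only be minimal among its own subsheaves. That is, we ask that
\begin{equation}\label{cond}
\deg B\ \le\ 2\big(h^0(L)-h^0(L(-B))\big)
\end{equation}
for every effective divisor $B$ with $h^0(L(-B))\ge2$. Geometrically, $|L|$ has no base points and no $(2s+3)$-secant $s$-planes for $0\le s\le r-2$. If $L$ computes the Clifford index then Condition \eqref{cond} holds, because each such $L(-B)$ contributes.

\begin{theorem}\label{1}
Suppose that $r\ge3$, that $d\ge4r-3$, and that $L$ satisfies Condition \eqref{cond}. Then $|L|$ maps $C$ birationally onto a curve $X\subset\PP^r$ with
\begin{equation}\label{hodge}
g\ \le\ p_a(X)\ \le\ \frac{d^2}{4r-4}+1.
\end{equation}
\end{theorem}

When $d=4r-4$ the right hand side equals $2c+5$. So by \eqref{CM} the bound on $g$ holds for \emph{every} $g^r_d$ with $r\ge3$ and $d\le g-1$ that computes the Clifford index of a curve which is not hyperelliptic or bielliptic. This is our only use of \eqref{CM}.

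If $C$ lay on a K3 surface with hyperplane class $H$ of square $2r-2$, the bound would read $H^2\,C^2\le(H.C)^2$. Curves on K3 surfaces in fact account for all, or nearly all, of the triples that occur. To state this, write
\begin{equation}\label{params}
n=r-1,\qquad d=2nk+\eps\quad(0\le\eps<2n),\qquad g=nk^2+k\eps+1-m.
\end{equation}
Say that $(g,r,d)$ \emph{occurs} if the Clifford index of some curve of genus $g$ is computed by a complete $g^r_d$.

\begin{theorem}\label{2}
Fix $r\ge3$, $d\ge4r-3$ and $g$ satisfying \eqref{range}.
\begin{enumerate}
\item[(i)] If $m\le0$ then $(g,r,d)$ occurs if and only if $m=\eps=0$. In that case every example has $K_C\cong L^k$.
\item[(ii)] If $m\ge1$ then $(g,r,d)$ occurs provided that
\begin{equation}\label{K3cond}
4m\ge(k-2)\eps\qquad\text{or}\qquad m>n-\eps.
\end{equation}
\item[(iii)] If $m\ge1$ and $k\le3$ then \eqref{K3cond} is also necessary.
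\end{enumerate}
\end{theorem}

The case $k=2$ is the range $d<6r-6$ discussed above. Condition \eqref{K3cond} is automatic when $\eps=0$ or $\eps\ge n$. For these residues the genera which occur are therefore exactly those from the lower bound \eqref{range} up to $nk^2+1$ and $nk^2+k\eps$ respectively. When $k\ge4$ and $0<\eps<n$, at most $n-\eps$ positive values of $m$ violate \eqref{K3cond}. We expect that they do not occur, but have not proved this.
\medskip

The proof compares the Hilbert function of $X$ with $nj^2+2$, which is that of a K3 surface of degree $2n$. In Section \ref{bundles} we show that its second differences are the ranks of vector bundles on the Grassmannian of pencils in $H^0(L)$, a smooth variety of dimension $2n$. In Section \ref{chern} we calculate $c_{2n}$ of these bundles. Wherever it is nonzero the rank is at least $2n$, which is twice what Castelnuovo's argument gives. The genus bounds follow in Section \ref{genus}, and the examples are constructed in Section \ref{K3}.

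Bounding dimensions by the characteristic classes of a cokernel is an old idea, going back to Hopf. Lazarsfeld and Popa \cite{LP} apply it to linear complexes on projective space, and Arrondo and Marchesi \cite{AM} to Steiner bundles on Grassmannians, which correspond to the case $a=0$ below.

\section{The Hilbert function as a rank}\label{bundles}

Until the end of Section \ref{genus}, $L$ satisfies the hypotheses of Theorem \ref{1}. We put $V=H^0(L)$ and $n=r-1\ge2$, so that $\dim V=n+2$ and $d>4n$. A \emph{pencil} is a two dimensional space of sections. By Condition \eqref{cond},
\begin{equation}\label{pencil}
\text{the base divisor of any pencil in $V$ has degree}\ \le\ 2n\ <\ d/2.
\end{equation}

\subsection*{The image curve}
For line bundles computing the Clifford index the following is in \cite{KKM}.

\begin{lemma}\label{birational}
The system $|L|$ maps $C$ birationally onto its image $X\subset\PP^r$.
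\end{lemma}

\begin{proof}
By \eqref{cond} there are no base points. A general fibre imposes one condition on $V$, so the map has degree at most $2$.

Suppose the degree is $2$, and consider $V$ as a linear series of degree $d/2\ge2n+1$ on the normalisation $Y$ of $X$. By \eqref{pencil} its pencils have base divisors of degree at most $n$ on $Y$. So every effective divisor of degree $n+1$ on $Y$ imposes independent conditions on $V$. For any effective $D$ of degree $n-1\ge1$, the series $V(-D)$ therefore embeds $Y$ as a smooth plane curve of degree $d/2-n+1\ge4$. Such a curve has only one net of that degree. Hence all these divisors $D$ are linearly equivalent, which is impossible as $Y$ is not rational.
\end{proof}

The next count of quadrics is the one used in \cite{ELMS}.

\begin{lemma}\label{quadrics}
Let $M$ be a line bundle on $C$ with $h^0(M)\ge4$, all of whose pencils have base divisors of degree less than $\frac12\deg M$. Then the image of $\Sym^2H^0(M)\to H^0(M^2)$ has dimension at least $4h^0(M)-6$.
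\end{lemma}

\begin{proof}
The quadrics of rank at most $4$ form a closed cone of dimension $4h^0(M)-6$. So it is enough to show that the kernel meets this cone only at $0$.

Ranks $1$ and $2$ are excluded since $C$ is integral. A quadric of rank $3$ or $4$ in the kernel gives a relation $s_1s_4=s_2s_3$ in which $\langle s_1,s_2\rangle$ and $\langle s_1,s_3\rangle$ are pencils. At any point of $C$ the orders of vanishing $o_i$ of the $s_i$ satisfy $o_1\le o_2+o_3$, and so
$$
o_1\ \le\ \min(o_1,o_2)+\min(o_1,o_3).
$$
Summing over $C$, the degrees of the two base divisors add up to at least $\deg M$. This contradicts the hypothesis.
\end{proof}

We will work on the possibly singular curve $X$. Its dualising sheaf $\omega_X$ is torsion free of rank one. Set
$$
h_j=h^0(\O_X(j)),\qquad M_j=H^0(\omega_X(-j)),\qquad u_j=\dim M_j=h^1(\O_X(j)).
$$
The $u_j$ are nonincreasing and eventually zero. By Riemann--Roch,
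\begin{equation}\label{RR}
p_a(X)=jd+1-h_j+u_j,
\end{equation}
so the two sequences have the same second differences
$$
\delta_j\ :=\ h_{j+1}-2h_j+h_{j-1}\ =\ u_{j+1}-2u_j+u_{j-1}.
$$
The completeness of $V$, together with \eqref{pencil} and Lemma \ref{quadrics}, gives
\begin{equation}\label{start}
h_1=n+2,\qquad h_2\ge4n+2.
\end{equation}

\subsection*{Base schemes}
A pencil $\Lambda\subset V$ cuts out a finite subscheme $D_\Lambda\subset X$, whose length jumps as $\Lambda$ varies. The following Lemma ensures that these jumps are invisible in degrees $\ge3$. It uses the bilinear form familiar from the theory of self-associated schemes \cite{EP}.

\begin{lemma}\label{cubics}
For every pencil $\Lambda\subset V$ and every $j\ge3$, the restriction map $H^0(\O_X(j))\to H^0(\O_{D_\Lambda}(j))$ is onto.
\end{lemma}

\begin{proof}
Trivialise $\O_{D_\Lambda}(1)$ by a linear form. It is enough to treat $j=3$. Suppose that a nonzero functional $\phi$ on $H^0(\O_{D_\Lambda})$ kills all cubics. Divide by the largest ideal contained in $\ker\phi$. We get a nonzero algebra $R$ on which the form $(x,y)\mapsto\phi(xy)$ is nondegenerate. Let $A\subset R$ be the image of $V$, and put $\rho=\dim A$. Then $A$ contains $1$ and generates $R$.

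We claim that $\dim R\le2\rho$. The kernel $W$ of $V\to R$ contains $\Lambda$ and has codimension $\rho$. By \eqref{cond} its base divisor $B$ on $C$ has degree at most $2\rho$. Choose $w\in W$ whose divisor agrees with $B$ at the finitely many points over $\operatorname{Spec}R$. For each $x\in\operatorname{Spec}R$,
$$
\dim R_x\ \le\ \dim\O_{X,x}/(w)\ =\ \sum_{p\mapsto x}\operatorname{ord}_p(w),
$$
where the equality is \cite[Example 1.2.3]{Ful}. Summing over $x$ gives $\dim R\le\deg B$, proving the claim.

Since $\phi$ kills cubics, $A\cdot A$ is orthogonal to $A$. So it has dimension at most $\dim R-\rho\le\rho$. It also contains $A$, hence equals $A$. Thus $A$ is a subalgebra, so $A=R$ and $\phi=0$, a contradiction.
\end{proof}

\subsection*{The Koszul bundles}
Let $G=\Gr(2,V)$ be the Grassmannian of pencils, with tautological subbundle $\U\subset V\otimes\O_G$. It has dimension $2n$. Multiplication $V\otimes M_j\to M_{j-1}$ gives Koszul complexes
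\begin{equation}\label{koszul}
0\longrightarrow M_{j+1}\otimes\Lambda^2\U\longrightarrow M_j\otimes\U\longrightarrow M_{j-1}\otimes\O_G.
\end{equation}

\begin{proposition}\label{exact}
For $j\ge2$ the complex \eqref{koszul} is exact on every fibre. The cokernel $Q_j$ of its last map is therefore a vector bundle of rank $\delta_j$.
\end{proposition}

\begin{proof}
Over $\Lambda=\langle s,t\rangle$ the maps are $\eta\mapsto(t\eta,-s\eta)$ and $(\alpha,\beta)\mapsto s\alpha+t\beta$. The first is injective because $\omega_X$ is torsion free.

Suppose that $s\alpha+t\beta=0$. Then $\eta=\alpha/t=-\beta/s$ is a rational section of $\omega_X(-j-1)$ for which $s\eta$ and $t\eta$ are regular. So it defines a homomorphism $I(j+1)\to\omega_X$, where $I$ is the ideal sheaf of $D_\Lambda$. By Lemma \ref{cubics} the map $H^1(I(j+1))\to H^1(\O_X(j+1))$ is an isomorphism. Its Serre dual is the restriction map
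$$
M_{j+1}=\Hom(\O_X(j+1),\omega_X)\longrightarrow\Hom(I(j+1),\omega_X).
$$
Hence $\eta\in M_{j+1}$.
\end{proof}

\section{Calculation of the Chern number}\label{chern}

Let $x,y$ be the Chern roots of $\U^*$. For integers $b\ge a\ge0$ define
$$
P(a,b)\ =\ \int_G\frac{(1-x-y)^a}{(1-x)^b(1-y)^b}\,.
$$
By Proposition \ref{exact} we have $\int_Gc_{2n}(Q_j)=P(u_{j+1},u_j)$. Therefore, for $j\ge2$,
\begin{equation}\label{rank}
P(u_{j+1},u_j)\ne0\quad\Longrightarrow\quad\delta_j\ge2n.
\end{equation}
In this section we find a range in which $P$ is positive.

\subsection*{Integrating over the Grassmannian}
Writing $1-x-y=(1-x)(1-y)-xy$ turns the integrand into
$$
\sum_i(-1)^i\binom ai\frac{(xy)^i}{\big((1-x)(1-y)\big)^{b-a+i}}\,.
$$
Integration over $G$ extracts the coefficient of the Schur polynomial $s_{(n,n)}(x,y)=(xy)^n$. By the Cauchy and hook content formulae, the coefficient of $s_{(l,l)}$ in $\big((1-x)(1-y)\big)^{-N}$ is
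$$
\frac1{l+1}\binom{N+l-1}l\binom{N+l-2}l.
$$
We apply this with $N=b-a+i$ and $l=n-i$. Setting
$$
E=b-a+n-1,\qquad N_l=\frac1{l+1}\binom El\binom{E-1}l,
$$
we find that $P(a,b)=f_n$, where
\begin{equation}\label{series}
\sum_lf_l\,t^l\ =\ (1-t)^a\sum_lN_l\,t^l.
\end{equation}

\subsection*{A three term recursion}
The numbers $N_l$ satisfy
\begin{equation}\label{ratio}
(l+1)(l+2)N_{l+1}=(E-l)(E-l-1)N_l.
\end{equation}
So with $\theta=t\,d/dt$, their generating series is killed by the operator
$$
(1-t)\theta^2+\big(1+(2E-1)t\big)\theta-E(E-1)t.
$$
To obtain an operator killing \eqref{series}, replace $\theta$ by $\theta+at/(1-t)$ and multiply by $1-t$. With $T=E+a=b+n-1$ the result is
$$
\theta(\theta+1)-t\,q(\theta)+t^2(\theta-T)(\theta-T+1),
$$
where $q(l)=E(E-1)-2l(E-l-1)-2a(l+1)$. Taking the coefficient of $t^{l+1}$ gives
$$
(l+1)(l+2)f_{l+1}=q(l)f_l-(T-l+1)(T-l)f_{l-1},\qquad f_{-1}=0.
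$$
Assume that $b\ge1$, and write $f_l=\binom Tl p_l$ for $0\le l\le n$. Then $p_0=1$, and for $0\le l\le n-1$ the recursion becomes
\begin{equation}\label{rec}
(T-l)\Big[(l+2)(p_{l+1}-p_l)-l\,(p_l-p_{l-1})\Big]\ =\ w_l\,p_l,
\end{equation}
where
$$
w_l\ =\ q(l)-2(l+1)(T-l)\ =\ (E-2l-2)^2+E-4(l+1)(a+1).
$$

\subsection*{Positivity}
To a pair $(a,b)$ we attach the two numbers
\begin{equation}\label{esigma}
e=b-a-n,\qquad\sigma=e^2-4na.
\end{equation}
Call the pair \emph{good} if either
\begin{itemize}
\item $e\ge n$ and $\sigma\ge0$, or
\item $e\ge2n$ and $\sigma\ge-8n$.
\end{itemize}

\begin{lemma}\label{positive}
We have $P(a,b)>0$ if $a=0$ and $b\ge2$, if $a=1$ and $b\ge n+3$, or if $(a,b)$ is good.
\end{lemma}

\begin{proof}
If $a=0$ and $b\ge2$ then $E\ge n+1$, so $P=N_n>0$. If $a=1$ and $b\ge n+3$ then $P=N_n-N_{n-1}$. This is positive because \eqref{ratio} gives
$$
\frac{N_n}{N_{n-1}}=\frac{(b-1)(b-2)}{n(n+1)}>1.
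$$

Now let $(a,b)$ be good. If $\sigma<0$ then $a>e^2/4n\ge n$. So one of the following holds:
\begin{equation}\label{cases}
e\ge n,\ \ \sigma\ge0;\qquad\text{or}\qquad e\ge2n,\ \ \sigma\ge-8n,\ \ a\ge n+1.
\end{equation}
Since $E=e+2n-1$, the sequence $w_0,\ldots,w_{n-1}$ is decreasing. Its last two terms are
$$
w_{n-2}=\sigma+4a+3e-2n+4,\qquad w_{n-1}=\sigma-e-2n.
$$
In both cases of \eqref{cases} we have $w_{n-2}>0$. Induction using \eqref{rec} then gives
$$
1=p_0\le p_1\le\ldots\le p_{n-1}.
$$
Finally take $l=n-1$ in \eqref{rec}, so that $T-l=b$. We get
\begin{align*}
(n+1)b\,p_n&=(2nb+w_{n-1})\,p_{n-1}-(n-1)b\,p_{n-2}\\
&\ge\big((n+1)b+w_{n-1}\big)\,p_{n-1}\\
&=\big((n+1)(a+n)+ne-2n+\sigma\big)\,p_{n-1}.
\end{align*}
The last bracket is positive in the first case of \eqref{cases}. In the second it is at least $4n^2-7n+1$, which is positive as $n\ge2$. So $p_n>0$.
\end{proof}

\noindent\textbf{Remark.} For $n=2$ the pair $(4,10)$ is good, with $e=2n$ and $\sigma=-8n$. It is the pair given by the polynomial ring $\Sym V$ in degrees $1$ and $2$, for which the Koszul cokernel is $\Sym^3(V/\U)$. Formula \eqref{series} gives $P(4,10)=105-84+6=27$, the number of lines on a cubic surface.

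\section{Calculation of the genus}\label{genus}

Lemma \ref{positive} bounds a rank once we know that a pair is good. That rank bound in turn makes the next pair good. This lets us work downwards from the last nonzero $u_j$.

\begin{proposition}\label{growth}\
\begin{enumerate}
\item If $j\ge1$ and $u_{j+1}\ge2$ then the pair $(u_{j+1},u_j)$ is good.
\item If $j\ge2$ and $u_j\ge2$ then $\delta_j\ge2n$, except possibly when $(u_{j+1},u_j)=(1,n+2)$. In this exceptional case $\delta_j\ge2n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplication by a nonzero element of $M_{i+1}$ is injective. So by \eqref{start},
\begin{equation}\label{mult}
u_{i+1}\ge1\quad\Longrightarrow\quad u_i\ge n+2\ \text{ and }\ u_{i-1}\ge4n+2.
\end{equation}
Both statements are vacuous for large $j$. We assume them for $j+1$ and prove them for $j$.

For (1), put $a=u_{j+1}$ and $a'=u_{j+2}$. Let $e,\sigma$ and $e',\sigma'$ be the numbers \eqref{esigma} attached to $(a,u_j)$ and $(a',a)$ respectively. Then
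$$
e=e'+\delta_{j+1},\qquad a=a'+e'+n,\qquad e'\ge-n.
$$
If $(a',a)=(1,n+2)$ then $e'=1$, so $e\ge2n$ and $\sigma\ge4n^2-4n(n+2)=-8n$, as required. Otherwise $\delta_{j+1}\ge2n$, so $e\ge e'+2n\ge n$ and
$$
\sigma\ \ge\ (e'+2n)^2-4n(a'+e'+n)\ =\ \sigma'.
$$
If $a'=0$ then $\sigma'\ge0$. If $a'=1$ then $e'\ge1$ by \eqref{mult}, and $\sigma'\ge-4n$. If $a'\ge2$ then $(a',a)$ is good, so $e'\ge n$ and $\sigma'\ge-8n$. In each case $(a,u_j)$ is good.

For (2), suppose first that we are not in the exceptional case. By (1) and \eqref{mult}, the pair $(u_{j+1},u_j)$ is covered by Lemma \ref{positive}. So $\delta_j\ge2n$ by \eqref{rank}. In the exceptional case \eqref{mult} gives $\delta_j\ge1-2(n+2)+(4n+2)=2n-1$.
\end{proof}

\subsection*{The quadratic bound}
By \eqref{RR} and \eqref{start},
$$
p_a(X)\le2d-4n-1+u_2\qquad\text{and}\qquad u_1-u_2-n\le d-4n.
$$
If $u_2\ge2$ then $(u_2,u_1)$ is good, with $0\le e\le d-4n$ and $\sigma\ge-8n$. Hence
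$$
u_2\ \le\ \frac{(d-4n)^2}{4n}+2,
$$
and this also holds when $u_2\le1$. Substituting gives $p_a(X)\le d^2/4n+1$. Together with Lemma \ref{birational} this proves Theorem \ref{1}.

\subsection*{Using the powers of $L$}
For the rest of this section $L$ computes the Clifford index, and we use the notation \eqref{params}. Then $k\ge2$ and
$$
c\ =\ d-2n-2\ =\ 2n(k-1)+\eps-2.
$$
Since $H^1(\O_X(1))$ surjects onto $H^1(L)$ we have $u_1\ge2$. Let $\ell\ge2$ be the first index with $u_\ell\le1$. The exceptional case of Proposition \ref{growth} can only arise at $j=\ell-1$. So \eqref{start} and the Proposition give
\begin{equation}\label{hilb}
h_j\ \ge\ nj^2+2\qquad\text{for }1\le j\le\ell,
\end{equation}
except that $h_\ell$ may be smaller by $1$ if $(u_\ell,u_{\ell-1})=(1,n+2)$.

Put $\psi(j)=jd-nj^2$. This is strictly increasing on $[0,k]$, and $\psi(k)=nk^2+k\eps$. Suppose that $m\le0$, that is, $g\ge\psi(k)+1$.

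If $\ell>k$ then $h^0(L^k)\ge h_k\ge nk^2+2$. By Riemann--Roch on $C$ we get $h^1(L^k)\ge g+1-\psi(k)\ge2$. So $L^k$ contributes, while
$$
\Cliff(L^k)\ \le\ k\eps-2\ =\ c-(k-1)(2n-\eps)\ <\ c.
$$
This is impossible, so $\ell\le k$.

Now \eqref{RR} and \eqref{hilb} at $j=\ell$ give $g\le p_a(X)\le\psi(\ell)+1$, where the last inequality is strict outside the exceptional case. Therefore
$$
\ell=k,\qquad g=p_a(X)=\psi(k)+1,\qquad u_k=1,\qquad u_{k-1}=n+2.
$$
In particular $m=0$ and $X\cong C$. The same two formulae at $j=k-1$ give $\psi(k)+1\le\psi(k-1)+n+1$. Since $\psi(k)-\psi(k-1)=n+\eps$, this forces $\eps=0$. Then $K_C\otimes L^{-k}$ has degree $0$ and a nonzero section, so it is trivial. This proves Theorem \ref{2}(i), apart from the existence of examples.

\subsection*{The case $k=3$}
Condition \eqref{K3cond} always holds for $k=2$. So to prove Theorem \ref{2}(iii) we must rule out
$$
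k=3,\qquad1\le m\le n-\eps,\qquad4m<\eps.
$$
Here $c=4n+\eps-2$ and $g-1=9n+3\eps-m$. Let $M=K_C\otimes L^{-2}$. By \eqref{start} and Riemann--Roch,
$$
\deg M=6n+4\eps-2m,\qquad h^0(M)\ge n+\eps-m+2\ge4.
$$
Suppose that a pencil in $H^0(M)$ had a base divisor of degree at least $\frac12\deg M$. Its moving part would have degree at most $3n+2\eps-m$. This is less than both $g-1$ and $c+2$, so the moving part would contribute, with Clifford index less than $c$.

Hence Lemma \ref{quadrics} applies, and $h^0(M^2)\ge4(n+\eps-m)+2$. It follows that
$$
h^1(M^2)\ \ge\ n-\eps-m+2\ \ge\ 2,\qquad\Cliff(M^2)\ \le\ 4n+4m-2\ <\ c.
$$
This contradiction proves Theorem \ref{2}(iii).

\section{Relation to K3 surfaces}\label{K3}

It remains to construct the examples. The use of K3 surfaces for this purpose is standard; see \cite{ELMS}, and \cite{Fa} for the same lattices when they have no classes of square $0$ or $-2$. Near our bound such classes do appear, so we give the calculation.

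Fix $(g,r,d)$ as in Theorem \ref{2}, with either $m=\eps=0$, or $m\ge1$ and \eqref{K3cond}. In the first case take the lattice $\Z H$ with $H^2=2n$, and put $\Gamma=kH$. In the second take $\Z H\oplus\Z\Gamma$ with
$$
H^2=2n,\qquad H.\Gamma=d,\qquad\Gamma^2=2g-2.
$$
This is even of signature $(1,1)$, since
$$
\Delta\ :=\ d^2-4n(g-1)\ =\ \eps^2+4nm\ >\ 0.
$$
In both cases the lattice is $\Pic(S)$ for some projective K3 surface $S$ \cite[Corollary 2.9]{Mo}. After a change of sign and reflections in $(-2)$-classes we may assume that $\Gamma$ is nef. Call a class \emph{positive} if it is nonzero and lies in the closure of the positive cone. Both $\Gamma$ and $H$ are positive.

\begin{lemma}\label{lattice}
If $\Gamma=A+B$ with $A$ and $B$ positive, then $A.B\ge d-2n$.
\end{lemma}

\begin{proof}
In rank one, $A.B=2ni(k-i)\ge2n(k-1)=d-2n$ for some $0<i<k$.

In rank two, write $A=xH+y\Gamma$ and $\alpha=A.H$. Then $\alpha>0$, and by symmetry we may assume that $\alpha\le d/2$. Note that $\alpha\equiv y\eps\pmod{2n}$. Decomposing orthogonally with respect to $H$ gives
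\begin{equation}\label{AB}
2n\,A^2=\alpha^2-y^2\Delta,\qquad2n\,A.B=\alpha(d-\alpha)+y(y-1)\Delta.
\end{equation}
Since $y(y-1)\ge0$, the Lemma follows if $\alpha\ge2n$.

So suppose that $\alpha<2n$. Then $y\ne0$, and $A^2\ge0$ gives
$$
|y|\eps\ <\ |y|\sqrt\Delta\ \le\ \alpha\ <\ 2n.
$$
The congruence for $\alpha$ now excludes $y>0$. So $y=-z$ with $z\ge1$, and $\alpha=2n-z\eps$. Substituting into \eqref{AB},
$$
A^2=2(n-z\eps-z^2m),\qquad A.B=d-2n+z\big(2(z+1)m-(k-2)\eps\big).
$$
The first formula forces $m\le n-\eps$. So $4m\ge(k-2)\eps$ by \eqref{K3cond}, and the second formula gives $A.B\ge d-2n$.
\end{proof}

By Saint-Donat \cite{SD}, the nef and big class $\Gamma$ is base point free unless there is an elliptic curve $F$ with $F.\Gamma=1$. Lemma \ref{lattice}, applied to $F$ and $\Gamma-F$, excludes this. So the general $C\in|\Gamma|$ is a smooth connected curve of genus $g$.

Let $L=\O_C(H)$, which has degree $d$. Since $(H-\Gamma).\Gamma<0$ we have $H^0(S,H-\Gamma)=0$. Riemann--Roch on $S$ then gives $h^0(L)\ge n+2=r+1$. As $d\le g-1$, the bundle $L$ contributes, and
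\begin{equation}\label{upper}
\Cliff(C)\ \le\ \Cliff(L)\ \le\ d-2r.
\end{equation}

To prove equality we use the theorem of Green and Lazarsfeld \cite{GL}, in the form given in \cite[Lemma 8.3]{Kn}. It says that if $c'=\Cliff(C)$ is less than $\lfloor(g-1)/2\rfloor$, then there is a smooth curve $A\subset S$ with
$$
0\le A^2\le c'+2\qquad\text{and}\qquad A.(\Gamma-A)=c'+2.
$$
Put $c=d-2r\ge3$, and suppose that $c'<c$. By \eqref{range} we have $g\ge2c+1$, so the theorem applies. The class $B=\Gamma-A$ satisfies
$$
B^2\ =\ 2g-2-2(c'+2)-A^2\ \ge\ 4c-3(c+1)\ \ge\ 0
$$
and $B.\Gamma=B^2+A.B>0$. So $A$ and $B$ are positive, with $A.B=c'+2<d-2n$. This contradicts Lemma \ref{lattice}.

Thus equality holds throughout \eqref{upper}. So $h^0(L)=r+1$, and $L$ computes the Clifford index of $C$. This completes the proof of Theorem \ref{2}.
\medskip

\noindent\textbf{Remarks.} The curves $C\in|kH|$ with $k\ge3$ give equality in \eqref{hodge}, so Theorem \ref{1} is sharp for every $r\ge3$. The restriction on $r$ is needed. Smooth plane curves satisfy Condition \eqref{cond}, and their genus grows like $d^2/2$ rather than $d^2/4$.

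If $m\ge1$ violates \eqref{K3cond}, the class $A=(k+1)H-\Gamma$ has $A^2\ge0$ and $A.(\Gamma-A)<d-2n$. So the construction breaks down for precisely these triples. On an arbitrary curve the corresponding line bundle is $L^{k+1}\otimes K_C^{-1}$. For $k=3$ it is the Serre dual of $M^2$, and we showed in Section \ref{genus} that it has at least $n-\eps-m+2$ sections. The same lower bound for $k\ge4$ would show that \eqref{K3cond} is always necessary.

\end{document}
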